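\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktoc=page]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sV}{\mathscr V}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfp}{\mathsf p}
\newcommand{\fq}{\mathfrak q}
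\newcommand{\YMH}{\mathrm{YMH}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title{A short construction of the 2D Abelian\\ Yang--Mills--Higgs measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convergence theorem of Barashkov, Chandra, Chevyrev, Koller and Mohamed for the Abelian Yang--Mills--Higgs measure on the two-dimensional torus. In place of their two nested variational problems, we apply Nelson's argument once, to both fields together. The analytic input is the diamagnetic inequality for smooth connections and a Schatten-norm estimate relative to the flat Laplacian. The proof also gives a polynomial rate of convergence, and shows that the density of the gauge marginal has moments of all orders. Finally, we determine up to the endpoint how fast a test function may grow in a H\"older norm of the Higgs field, which corrects a growth condition in the original statement.
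\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The model and problem}

In the Abelian Yang--Mills--Higgs (YMH) model on $\T^2=\R^2/\Z^2$, a gauge field $A\colon\T^2\to\R^2$ interacts with a charged Higgs field $\phi\colon\T^2\to\bC$. One wants to make sense of the formal Gibbs measure
\begin{equation}\label{eq:formal}
\exp\Big(-\int_{\T^2}\tfrac12|\curl A|^2+\tfrac12|(\nabla+iA)\phi|^2+\cV(|\phi|^2)\Big)\dd A\dd\phi ,
\end{equation}
where $\cV(x)=\sum_{k=0}^nc_kx^k$ is a real polynomial with $n\ge2$ and $c_n>0$.

The exponent is unchanged by $(A,\phi)\mapsto(A-\nabla u,e^{iu}\phi)$ for $u\colon\T^2\to\R/2\pi\Z$. This freedom is used to impose $\Div A=0$ and $\int A\in(0,2\pi]^2$. The covariant Laplacian is then
\[
L_A=(\nabla+iA)^*(\nabla+iA)=-\Delta+D_A+|A|^2,\qquad D_A:=-2iA\cdot\nabla .
\]
The first term of \eqref{eq:formal} defines the pure Yang--Mills measure $\mu^{\mathrm A}$. It is the law of $\vartheta+\nabla^\perp(-\Delta)^{-1}\xi$, where $\xi$ is a real white noise with its zero mode removed and $\vartheta$ is an independent uniform point of $(0,2\pi]^2$. Both fields are distributions, so the remaining terms have to be renormalised.

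Barashkov, Chandra, Chevyrev, Koller and Mohamed \cite{BCCKM} introduced a regularisation of \eqref{eq:formal} and removed it by two nested applications of the Bou\'e--Dupuis formula. We prove their convergence theorem, for the same regularised measures, by a much shorter route. No result of \cite{BCCKM} is used.

\subsection{Regularised measures and the main result}\label{sec:def}

Let $\Gamma=2\pi\Z^2$. A \emph{cutoff} is a pair $\sigma=(N,\chi)$, where $N\in[1,\infty)$ and $\chi\colon\Gamma\setminus\{0\}\to[0,1]$ is even and finitely supported. The regularised gauge field, its counterterm and its renormalised square are
\begin{gather*}
A_\chi=\vartheta+A^0_\chi,\qquad A^0_\chi(x)=\sum_{p\ne0}\chi(p)\frac{ip^\perp}{|p|^2}\hat\xi(p)e^{ip\cdot x},\\
\sfc_\chi=\E|A_\chi^0(0)|^2=\sum_{p\neq0}\frac{\chi(p)^2}{|p|^2},\qquad w_\chi=|A_\chi|^2-\sfc_\chi .
\end{gather*}
A random mass makes the renormalised Laplacian positive:
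\[
m_\chi=1+\max\{0,-\min\spec(L_{A_\chi}-\sfc_\chi)\},\qquad \sfH_\chi=L_{A_\chi}-\sfc_\chi+m_\chi\ge1 .
\]
Throughout the paper $\lambda\ge0$ is a spectral parameter, and
\[
z=1+\lambda,\qquad R=(z-\Delta)^{-1},\qquad G_\chi=(\sfH_\chi+\lambda)^{-1}.
\]
Let $X=W_1+iW_2$, where $W_1,W_2$ are standard cylindrical Brownian motions on $L^2(\T^2;\R)$, independent of each other and of $(\vartheta,\xi)$. The regularised Higgs field and the Wick constant are
\[
\phi_\sigma=\int_0^NG_\chi\dd X_\lambda,\qquad \sfp_N=2\int_0^N\Tr R^2\dd\lambda .
\]
For a polynomial $P$ on $\bC=\R^2$, put $\wick{P}_N=\exp(-\frac14\sfp_N\Delta_{\R^2})P$. Thus
\begin{equation}\label{eq:wick}
\wick{|\phi|^{2k}}_N=\sum_{j=0}^k(-1)^j\binom kj^2j!\,\sfp_N^j|\phi|^{2(k-j)} .
\end{equation}
The renormalised potential and logarithmic determinant ratio are
\begin{align}
\sV_\sigma(\phi)&=\int_{\T^2}\wick{\cV(|\phi|^2)}_N-\frac{m_\chi}2\int_{\T^2}\wick{|\phi|^2}_N,\label{eq:V}\\
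Q_\sigma&=\int_0^N\Big(\Tr(R-G_\chi)-(m_\chi-1)\Tr R^2-\E\fq_\chi\Big)\dd\lambda,\label{eq:Q}
\end{align}
where $\fq_\chi=\Tr(Rw_\chi R-RD_{A_\chi}RD_{A_\chi}R)$. The traces exist by Section~\ref{sec:resolvent}. Finally, set
\[
U_\sigma=Q_\sigma+\sV_\sigma(\phi_\sigma),\qquad \cZ_\sigma(h)=\E\, e^{-U_\sigma-h(A_\chi,\phi_\sigma)},
\]
and let $\mu_\sigma^\YMH$ be the law of $(A_\chi,\phi_\sigma)$ under $e^{-U_\sigma}\bP/\cZ_\sigma(0)$.

Fix any family $\chi_T$ tending to $1$ pointwise as $T\to\infty$, and write the subscript $N,T$ for $\sigma=(N,\chi_T)$. When the $\chi_T$ are indicator functions, $\mu^\YMH_{N,T}$ and $\cZ_{N,T}(h)$ are the measure and the partition function $\cZ_{N,T}(h,1)$ of \cite{BCCKM}. The gauge field there is $i$ times ours, the mass $m_\chi$ is called $\lambda_{A,T}$, and the last term of \eqref{eq:Q} integrates to the counterterm $\mathrm o_{N,T}$.

For $\kappa\in(0,1/n]$ let $\mathcal E_\kappa=C^{-\kappa/2}(\T^2;\R^2\times\bC)$ and
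\[
\|\phi\|_*=\|\phi\|_{W^{-\kappa,2n}}+\|\phi\|_{C^{-1/n}},\qquad \gamma_\kappa=\frac{2}{1-(n-1)\kappa}\in(2,2n].
\]

\begin{theorem}\label{thm:main}
There is a probability measure $\mu^\YMH$, independent of the family $\chi_T$, with the following properties for every $\kappa\in(0,1/n]$.
\begin{enumerate}
\item[(i)] There is $\eta>0$ such that, if $h\colon\mathcal E_\kappa\to\R$ is continuous and
\begin{equation}\label{eq:growth}
h(A,\phi)\ge-\eta\big(\|A\|_{C^{-\kappa/2}}^2+\|\phi\|_*^{2n}\big)-C\big(1+\|\phi\|_{C^{-\kappa}}^\gamma\big)
\end{equation}
for some $C<\infty$ and $\gamma\in(0,\gamma_\kappa)$, then $\cZ(h)=\lim_{N,T\to\infty}\cZ_{N,T}(h)$ exists, jointly or in either order. Moreover $0<\cZ(h)<\infty$ and $\cZ(h)/\cZ(0)=\int e^{-h}\dd\mu^\YMH$.
\item[(ii)] $\mu_{N,T}^\YMH\to\mu^\YMH$ weakly on $\mathcal E_\kappa$, and hence on the space of distributions.
\item[(iii)] The gauge marginal of $\mu^\YMH$ has a density with respect to $\mu^{\mathrm A}$. The density is almost surely positive and lies in $L^q(\mu^{\mathrm A})$ for all $q<\infty$.
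\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:class}
The main theorem of \cite{BCCKM} (Sections 1.2 and 6.3 there) concerns continuous functions on the space of distributions with $|h|\le\eta(1+\|A\|^2_{C^{-\kappa/2}}+\|\phi\|^{2n})$. The norm of $\phi$ is printed as $C^{-\kappa}$ in the definition of this class. It appears as $H^{-\kappa}$ in the proof of tameness, where it is bounded by the $L^{2n}$ norm.

Theorem~\ref{thm:main} contains the $H^{-\kappa}$ version for every $\kappa>0$, and the $C^{-\kappa}$ version for $\kappa\ge1/n$. For $\kappa<1/n$ the $C^{-\kappa}$ version is false, and the threshold $\gamma_\kappa$ cannot be raised; see Proposition~\ref{prop:sharp}. We do not decide the endpoint $\gamma=\gamma_\kappa$ in that range.
\end{remark}

\subsection{Main ingredients}

\paragraph{Nelson's argument.}
All cutoffs live on one probability space, and $U_\sigma$ is a single random variable depending on both noises. We prove two facts about it.
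\begin{enumerate}
\item[(a)] If both cutoffs are at most $S$, then $U_\sigma\ge-C(\log S)^{n+1}$ almost surely.
\item[(b)] Lowering both cutoffs to $S$ changes $U_\sigma$ by at most $Cr^kS^{-\delta}$ in $L^r(\bP)$, for all $r\ge2$.
\end{enumerate}
These imply that $e^{-U_\sigma}$ is bounded in every $L^q(\bP)$, and the theorem follows quickly.

The size of $k$ in (b) is irrelevant, so any polynomial dependence on the gauge field is acceptable. This is the source of the simplification. The variational proof shifts the gauge field by a drift $B$ and needs bounds that are subquadratic in $\|B\|_{H^1}$. That requires Sobolev spaces adapted to $B$, a comparison of covariant and flat Wick constants, and a Taylor expansion of the determinant in $B$. None of these occurs here. We also never integrate out the Higgs field or construct the limiting operator.

\paragraph{The covariant Laplacian.}
Since $\Div A=0$, the derivative in $\av{u,D_Av}$ can be put on whichever of $u,v$ has the lower frequency. It follows that $R^{1/2}(\sfH_\chi+\lambda)R^{1/2}=1+K$, with $K$ controlled in the Schatten class of exponent $3$. Every later operator estimate for (b) is an application of H\"older's inequality.

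\paragraph{The determinant ratio and the Higgs field.}
Expanding $(1+K)^{-1}$ writes $Q_\sigma$ as an explicit quadratic term plus an integrable remainder. The same factorisation shows that $\phi_\sigma$ is a flat free field plus a function with almost one derivative in $L^2$. This gives (b). The diamagnetic inequality gives (a) for $Q_\sigma$, and Young's inequality gives it for $\sV_\sigma$.

\subsection{Properties of the measure}

Taking equality in \eqref{eq:growth} gives exponential moments of $\mu^\YMH$. The proof also gives a rate.

\begin{corollary}\label{cor:rate}
Suppose that $\chi_T(p)=1$ for $|p|\le T$. There is $\delta>0$ such that, for every bounded Lipschitz $F\colon\mathcal E_\kappa\to\R$ and $N,T\ge1$,
\[
\Big|\int F\dd\mu^\YMH_{N,T}-\int F\dd\mu^\YMH\Big|\le C_F(N\wedge T)^{-\delta}.
\]
\end{corollary}

The next result justifies Remark~\ref{rem:class}. It is proved in Section~\ref{sec:sharp} and plays no part in the construction.

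\begin{proposition}\label{prop:sharp}
Let $0<\kappa<1/n$ and $\eta>0$.
\begin{enumerate}
\item[(i)] There is a continuous function $h$ on the space of distributions with $|h(\phi)|\le\eta\|\phi\|_{C^{-\kappa}}^{2n}$ and $\cZ_\sigma(h)=\infty$ for every cutoff $\sigma$.
\item[(ii)] If $\gamma>\gamma_\kappa$, then $\int\exp(\eta\|\phi\|^\gamma_{C^{-\kappa}})\dd\mu^\YMH=\infty$.
\end{enumerate}
\end{proposition}

\subsection{Related work}

\begin{itemize}
\item The closest work is \cite{BCCKM}. Besides the regularisation, we take three ideas from it: treating $(A_\chi,w_\chi)$ as the data of a deterministic problem, expanding the trace to third order, and coupling the covariant and flat free fields through the same noise. The last is in the spirit of Da Prato and Debussche \cite{DPD}. The variational formula of \cite{BCCKM} also yields a large deviation principle, which we do not address.

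\item The deduction of integrability from (a) and (b) is due to Nelson \cite{Nel}; see also \cite[Ch.~V]{SimP}. Combining an argument of this type with a diamagnetic bound goes back to the first construction of the model, by Brydges, Fr\"ohlich and Seiler \cite{BFS79,BFS80,BFS81}. They first remove a lattice cutoff, and then remove the gauge-field cutoff by a stability expansion and estimates on Feynman graphs. Our contribution is to verify (a) and (b) directly, for both cutoffs at once. The cancellations in Lemma~\ref{lem:pi} appear in \cite[App.~A]{BFS80} and \cite[Sec.~4.1]{BCCKM}.

\item King \cite{King} constructed the model by renormalisation group methods, and Bringmann and Cao \cite{BC} proved global well-posedness of its Langevin dynamics. Chandra and Chevyrev \cite{CC} bounded a lattice gauge marginal through a loop expansion and a diamagnetic inequality. Sauzedde \cite{Sau} identified a Nelson-type bound, for a different random variable, as the missing step in an approach by Brownian loops. Two recent papers go beyond our setting. He \cite{He} proves tightness of lattice approximations in infinite volume by iterated forward--backward SDEs. Bringmann, Cao, Hairer and Zhao \cite{BCHZ} construct the non-Abelian measure on the torus by stochastic quantisation.

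\item The limiting covariant Laplacian was constructed by Morin and Mouzard \cite{MM}. Divergence-free distributional drifts are treated as form perturbations in \cite{MV}. The use of Schatten norms for renormalised determinants is classical \cite{Sei,SimT}. Absorbing an observable of top degree into the potential, as we do in Section~\ref{sec:construction}, is the idea behind the tail bound of Hairer and Steele \cite{HS}.
\end{itemize}

\subsection{Notation}

Implicit constants may depend on $\cV$ and on fixed exponents. They never depend on the cutoffs, the fields, $\lambda$, $S$ or the moment $r$. We write $\av p=(1+|p|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$.

\paragraph{Function spaces.}
Let $(\Delta_j)_{j\ge0}$ be Littlewood--Paley blocks, with symbols $\varphi_j$ taking values in $[0,1]$. Set $\|u\|_{C^s}=\sup_j2^{js}\|\Delta_ju\|_{L^\infty}$, $\|u\|_{W^{s,q}}=\|\Lambda^su\|_{L^q}$ and $H^s=W^{s,2}$. We use Bernstein's inequality $\|\Delta_ju\|_{L^\infty}\lesssim2^{2j/q}\|\Delta_ju\|_{L^q}$ and the embeddings $L^q\subset C^{-2/q}$, $H^s\subset C^{s-1}$ and $C^s\subset W^{s',q}$ for $s'<s$; see \cite{BCD}. For $a,b>0$ with $a+b<1$,
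\begin{equation}\label{eq:conv}
\sum_{q\in\Gamma}\av q^{-2+2a}\av{p-q}^{-2+2b}\lesssim\av p^{-2+2a+2b},\qquad
\|uv\|_{H^{1-a-b}}\lesssim\|u\|_{H^{1-a}}\|v\|_{H^{1-b}} .
\end{equation}
The first bound follows by summing separately over $|q|\le|p|/2$, $|p-q|\le|p|/2$ and the rest. The second follows from the first by Cauchy--Schwarz.

\paragraph{Linear operators.}
We write $\|\cdot\|_q$ for the Schatten norm on $L^2(\T^2;\bC)$, so $q=1,2,\infty$ give the trace, Hilbert--Schmidt and operator norms. H\"older's inequality reads $\|BB'\|_q\le\|B\|_{q_1}\|B'\|_{q_2}$ for $1/q=1/q_1+1/q_2$ \cite[Ch.~2]{SimT}. Summing eigenvalues gives
\begin{equation}\label{eq:Rs}
\|R^s\|_q\lesssim z^{-s+1/q}\qquad\text{if }sq>1 .
\end{equation}

\paragraph{Gaussian variables.}
Colons without a subscript denote Wick products. The linear map $g_1\otimes\dots\otimes g_k\mapsto\wick{g_1\cdots g_k}$, from the $k$-th tensor power of a Gaussian Hilbert space to $L^2(\bP)$, has norm at most $\sqrt{k!}$. On its range, hypercontractivity gives $\|F\|_{L^r}\le r^{k/2}\|F\|_{L^2}$ for $r\ge2$ \cite[Chs.~3--5]{Jan}. The case $k=1$ holds also for centred Gaussian vectors in a Hilbert space.

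\section{Classical estimates}

This section puts three standard tools in the form we need.

\subsection{Nelson's lemma}

Equip the set $\Sigma$ of cutoffs with the metric
\[
\rho=\rho(\sigma,\sigma')=\Big|\frac1N-\frac1{N'}\Big|+\sup_{p\ne0}\frac{|\chi(p)-\chi'(p)|}{|p|}\le2 .
\]
For $\delta\in(0,1]$ we have
\begin{equation}\label{eq:tail}
\Big|\int_N^{N'}z^{-1-\delta}\dd\lambda\Big|\le\delta^{-1}\rho^\delta .
\end{equation}
For $S\ge3$, let $\Sigma_S$ be the set of cutoffs with $N\le S$ and $\chi(p)=0$ for $|p|>S$. The truncation $\sigma\wedge S=(N\wedge S,\chi\mathbf 1_{|p|\le S})$ belongs to $\Sigma_S$, and $\rho(\sigma,\sigma\wedge S)\le2/S$.

\begin{definition}
A family $(F_\sigma)_{\sigma\in\Sigma}$ of random variables in a normed space $E$ is \emph{regular} if there are $C,k,\delta>0$ such that, for all $\sigma,\sigma'\in\Sigma$ and $r\ge2$,
\begin{equation}\label{eq:regular}
\|F_\sigma\|_{L^r(\bP;E)}\le Cr^k,\qquad\|F_\sigma-F_{\sigma'}\|_{L^r(\bP;E)}\le Cr^k\rho^\delta .
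\end{equation}
A map $\Phi$ between normed spaces is \emph{polynomially Lipschitz} if, for some $C$ and $k$,
\[
\|\Phi(x)\|\le C(1+\|x\|)^k,\qquad\|\Phi(x)-\Phi(y)\|\le C(1+\|x\|+\|y\|)^k\|x-y\| .
\]
\end{definition}

By Cauchy--Schwarz, polynomially Lipschitz maps send regular families to regular families. In particular, regularity is preserved by sums, by bounded multilinear maps, and by positive integer powers of a continuous seminorm.

\begin{lemma}[Nelson]\label{lem:nelson}
Let $(F_\sigma)$ be a regular real family. Suppose that, for some $C_0,b>0$, we have $F_\sigma\ge-C_0(\log S)^b$ almost surely whenever $S\ge3$ and $\sigma\in\Sigma_S$. Then $\sup_\sigma\E e^{-qF_\sigma}<\infty$ for every $q>0$.
\end{lemma}

\begin{proof}
For large $u$, define $S$ by $C_0(\log S)^b=u-1$. By Markov's inequality,
\[
\bP(F_\sigma<-u)\le\bP(|F_\sigma-F_{\sigma\wedge S}|>1)\le(Cr^kS^{-\delta})^r .
\]
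Choose $r=(S^\delta/(eC))^{1/k}$, so that the right side is $e^{-r}$. Then $r\gtrsim\exp(cu^{1/b})$ for some $c>0$. Hence the tail decays faster than every exponential in $u$, uniformly in $\sigma$.
\end{proof}

\subsection{Wick powers}

Let $Y_\sigma=\int_0^NR\dd X_\lambda$ be the flat free field, viewed as $\R^2$-valued.

\begin{lemma}\label{lem:wick}
Let $\Psi_\sigma$ be $A_\chi^0$ or $Y_\sigma$. For every multi-index $\alpha$ and $\kappa\in(0,1]$, the family $\wick{\Psi_\sigma^\alpha}$ is regular in $C^{-\kappa}$, with the power $r^{|\alpha|/2}$ in \eqref{eq:regular}. Consequently $\bA_\chi=(A_\chi,w_\chi)$ is regular in $C^{-\kappa}$.
\end{lemma}

\begin{proof}
In both cases the fields $\Psi_\sigma$ are jointly Gaussian, centred and jointly stationary, with
\[
\E|\hat\Psi_\sigma(p)|^2\lesssim\av p^{-2},\qquad\E|\hat\Psi_\sigma(p)-\hat\Psi_{\sigma'}(p)|^2\lesssim\rho .
\]
For $A^0_\chi$ this is immediate. For $Y_\sigma$ the two quantities are the integrals of $2(\av p^2+\lambda)^{-2}$ over $[0,N]$ and between $N$ and $N'$.

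Let $k=|\alpha|\ge1$ and $\theta=\kappa/(4k)$. By multilinearity, $\wick{\Psi_\sigma^\alpha}-\wick{\Psi_{\sigma'}^\alpha}$ is a sum of $k$ terms $W=\wick{g_1\cdots g_k}$. One factor is a component of $\Psi_\sigma-\Psi_{\sigma'}$, and the others are components of $\Psi_\sigma$ or $\Psi_{\sigma'}$. Thus $s_i(p):=\E|\hat g_i(p)|^2\lesssim\av p^{-2+2\theta}$, with an extra factor $\rho^\theta$ for the difference. The Fourier coefficients of each $g_i$ are orthogonal, so \eqref{eq:conv} gives
\[
\E|\hat W(p)|^2\le k!\,(s_1*\dots*s_k)(p)\lesssim\rho^\theta\av p^{-2+\kappa/2}.
\]
By stationarity and hypercontractivity, $\|\Delta_jW(x)\|_{L^r(\bP)}\lesssim r^{k/2}\rho^{\theta/2}2^{j\kappa/4}$. It suffices to consider $r\ge4/\kappa$, and then Bernstein's inequality yields
\[
\|W\|_{L^r(\bP;C^{-\kappa})}\lesssim\sum_j2^{-j\kappa/2}\|\Delta_jW\|_{L^r(\bP\otimes\mathrm dx)}\lesssim r^{k/2}\rho^{\theta/2}.
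\]
The same computation without the difference bounds $\wick{\Psi_\sigma^\alpha}$ itself. The last claim follows because $\vartheta$ is bounded and $w_\chi=|\vartheta|^2+2\vartheta\cdot A_\chi^0+\wick{|A_\chi^0|^2}$.
\end{proof}

\subsection{Diamagnetic inequalities}

For smooth real $A$, the Feynman--Kac--It\^o formula gives the diamagnetic inequality
\[
|e^{-tL_A}(x,y)|\le e^{t\Delta}(x,y).
\]
See \cite[Sec.~15]{SimF}; the version on the torus follows by periodisation. Let $R_A=(L_A+z)^{-1}$. Since $R_A^2=\int_0^\infty te^{-tz}e^{-tL_A}\dd t$, we obtain
\begin{equation}\label{eq:dia}
R_A^2(x,x)\le R^2(x,x)=\Tr R^2\lesssim z^{-1}.
\end{equation}
Also $L_A\ge0$, so $1\le m_\chi\le1+\sfc_\chi$. In particular,
\begin{equation}\label{eq:logs}
\sfc_\chi+m_\chi+\sfp_N\lesssim\log S\qquad\text{for }\sigma\in\Sigma_S .
\end{equation}

\begin{lemma}\label{lem:dia}
For every $\chi$ and $\lambda$,
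\[
G_\chi^2(x,x)\le(1+\sfc_\chi)^2\Tr R^2,\qquad0\le\Tr(G_\chi-R_{A_\chi})\le\sfc_\chi(1+\sfc_\chi)\Tr R^2 .
\]
\end{lemma}

\begin{proof}
The operators $L_{A_\chi}+z$ and $\sfH_\chi+\lambda$ have the same eigenfunctions. Corresponding eigenvalues $a$ and $b$ satisfy $b\ge1$ and $0\le a-b\le\sfc_\chi$. Hence $b^{-1}\le(1+\sfc_\chi)a^{-1}$ and $0\le b^{-1}-a^{-1}\le\sfc_\chi(1+\sfc_\chi)a^{-2}$. Expand in eigenfunctions and apply \eqref{eq:dia}.
\end{proof}

\section{Resolvent analysis}\label{sec:resolvent}

This section is deterministic. Fix $\varepsilon\in(0,\frac1{16n}]$. We consider pairs $\bA=(A,w)$ of smooth real fields with $\Div A=0$, with the norm $\|\bA\|=\|A\|_{C^{-\varepsilon/2}}+\|w\|_{C^{-\varepsilon/2}}$.

The operator $L_\bA=-\Delta+D_A+w$ is self-adjoint on $H^2$ and has compact resolvent. Let $e(\bA)$ be its lowest eigenvalue, and set
\begin{gather*}
m=1+\max\{0,-e(\bA)\},\qquad\sfH=L_\bA+m,\qquad G=(\sfH+\lambda)^{-1},\\
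K_1=R^{1/2}D_AR^{1/2},\qquad K_0=R^{1/2}(w+m-1)R^{1/2},\qquad K=K_1+K_0 .
\end{gather*}
For $\bA=\bA_\chi$ the first line gives back $m_\chi$, $\sfH_\chi$ and $G_\chi$. We have $1+K=R^{1/2}(\sfH+\lambda)R^{1/2}$, and therefore
\begin{equation}\label{eq:factor}
R-G=R^{1/2}K(1+K)^{-1}R^{1/2}.
\end{equation}

For a function $F(\bA,\lambda)$, we write $F=\cO(z^{-a})$ if $\bA\mapsto z^aF(\bA,\lambda)$ is polynomially Lipschitz with constants independent of $\lambda$. For operators, $\cO_q$ indicates that the norm is $\|\cdot\|_q$. The notation thus records a bound and a difference estimate together. By H\"older's inequality and the identity $FB-F'B'=(F-F')B+F'(B-B')$,
\begin{equation}\label{eq:calculus}
\cO_{q_1}(z^{-a})\,\cO_{q_2}(z^{-b})=\cO_q(z^{-a-b}),\qquad1/q=1/q_1+1/q_2 .
\end{equation}

\begin{theorem}[Schatten estimate]\label{thm:schatten}
We have $m=\cO(1)$ and
\[
K_1=\cO_3(z^{-1/6+\varepsilon}),\qquad K_0=\cO_3(z^{-2/3+\varepsilon}),\qquad(1+K)^{-1}=\cO_\infty(1).
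\]
\end{theorem}

The proof rests on two form bounds.

\begin{lemma}\label{lem:form}
For smooth $u$ and $v$,
\[
|\av{u,D_Av}|\lesssim\|\bA\|\,\|u\|_{H^{1/2+\varepsilon}}\|v\|_{H^{1/2+\varepsilon}},\qquad
|\av{u,wv}|\lesssim\|\bA\|\,\|u\|_{H^\varepsilon}\|v\|_{H^\varepsilon}.
\]
\end{lemma}

\begin{proof}
Let $u_i=\Delta_iu$ and $v_j=\Delta_jv$. By the Fourier supports, $A$ may be replaced in $\av{u_i,D_Av_j}$ by $\sum_{l\le(i\vee j)+l_0}\Delta_lA$, with $l_0$ a fixed integer. This field has supremum norm $\lesssim2^{\varepsilon(i+j)/2}\|\bA\|$. It is divergence free, so integration by parts lets us put the derivative on either factor. Choosing the lower frequency costs $2^{i\wedge j}\le2^{(i+j)/2}$. Thus
\[
|\av{u_i,D_Av_j}|\lesssim\|\bA\|\,2^{(1+\varepsilon)(i+j)/2}\|u_i\|_{L^2}\|v_j\|_{L^2}.
\]
Now sum, using $\sum_i2^{(s+\varepsilon/2)i}\|u_i\|_{L^2}\lesssim\|u\|_{H^{s+\varepsilon}}$ with $s=\frac12$. The bound for $w$ is the same with no derivative and $s=0$.
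\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schatten}]
Let $M=1+\|\bA\|$. Since $\frac12+\varepsilon\le\frac34$, Lemma~\ref{lem:form}, interpolation and Young's inequality give
\[
|\av{u,(D_A+w)u}|\le CM\|u\|_{H^1}^{3/2}\|u\|_{L^2}^{1/2}\le\tfrac12\|u\|_{H^1}^2+C'M^4\|u\|_{L^2}^2 .
\]
Hence, as quadratic forms,
\begin{equation}\label{eq:garding}
\Lambda^2\le2L_\bA+CM^4 .
\end{equation}
It follows that $-CM^4\le e(\bA)\le\av{1,L_\bA1}\lesssim M$, and that a normalised ground state $u$ satisfies $\|u\|_{H^1}^2\lesssim M^4$. Using $u$ as a trial state for another pair $\bA'$, we get from Lemma~\ref{lem:form} that
\[
e(\bA')-e(\bA)\le\av{u,(L_{\bA'}-L_\bA)u}\lesssim M^4\|\bA-\bA'\| .
\]
Exchanging $\bA$ and $\bA'$ proves $m=\cO(1)$.

For $0\le s<\frac23$ and any operator $B$, H\"older's inequality, $\Lambda^{2s}R\le R^{1-s}$ and \eqref{eq:Rs} give
\[
\|R^{1/2}BR^{1/2}\|_3\le\|\Lambda^sR^{1/2}\|_6^2\,\|\Lambda^{-s}B\Lambda^{-s}\|_\infty\lesssim z^{s-2/3}\|\Lambda^{-s}B\Lambda^{-s}\|_\infty .
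\]
Apply this with $(B,s)=(D_A,\frac12+\varepsilon)$, $(w,\varepsilon)$ and $(1,0)$. Since $D_A$ and $w$ are linear in $\bA$, Lemma~\ref{lem:form} and $m=\cO(1)$ give the claims for $K_1$ and $K_0$.

Finally, $\sfH\ge L_\bA$ and $\sfH\ge1$, so \eqref{eq:garding} implies $R^{-1}=\Lambda^2+\lambda\le CM^4(\sfH+\lambda)$. This says that $1+K\ge(CM^4)^{-1}$. The difference estimate follows from
\[
(1+K)^{-1}-(1+K')^{-1}=(1+K)^{-1}(K'-K)(1+K')^{-1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:res}
We have $R-G=\cO_1(z^{-1/2+\varepsilon})$ and $\Lambda^{1-4\varepsilon}(R-G)=\cO_2(z^{-1/2-\varepsilon})$.
\end{corollary}

\begin{proof}
In \eqref{eq:factor} we have $K(1+K)^{-1}=\cO_3(z^{-1/6+\varepsilon})$. For the first claim use $\|R^{1/2}\|_3\lesssim z^{-1/6}$ on both sides. For the second use $\|\Lambda^{1-4\varepsilon}R^{1/2}\|_\infty\le z^{-2\varepsilon}$ on the left and $\|R^{1/2}\|_6\lesssim z^{-1/3}$ on the right.
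\end{proof}

\section{Ratio of determinants}

We now verify both hypotheses of Nelson's lemma for $Q_\sigma$. Only the quadratic term $\fq_\chi$ needs an explicit computation.

\subsection{Vacuum polarisation}

\begin{lemma}\label{lem:pi}
There are deterministic numbers $\pi_\lambda(p)$, independent of $\chi$, such that
\[
\fq_\chi=\sum_{p\in\Gamma}\pi_\lambda(p)|\hat A_\chi(p)|^2-\sfc_\chi\Tr R^2,\qquad|\pi_\lambda(p)|\lesssim z^{-1}\min\{1,\av pz^{-1/2}\}.
\]
\end{lemma}

\begin{proof}
Write $A=A_\chi$ and $r_q=(z+|q|^2)^{-1}$. By Parseval's identity,
\[
\Tr(Rw_\chi R)=\Big(\sum_p|\hat A(p)|^2-\sfc_\chi\Big)\sum_qr_q^2 .
\]
The symmetric operator $D_A$ maps $e^{iq\cdot x}$ to $\sum_p2q\cdot\hat A(p)\,e^{i(p+q)\cdot x}$, so
\[
\Tr(RD_ARD_AR)=4\sum_{p,q}r_q^2\,r_{p+q}\,|q\cdot\hat A(p)|^2 .
\]
Each $\hat A(p)$, including $\hat A(0)$, is a scalar multiple of a real unit vector $\nu$ with $\nu\cdot p=0$. Since $q\cdot\nu=(q+p)\cdot\nu$, the identity holds with
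\[
\pi_\lambda(p)=\sum_qr_q^2\big(1-4f(q+p)\big),\qquad f(x)=\frac{(x\cdot\nu)^2}{z+|x|^2}.
\]
We have $0\le f\le1$ and $|\nabla f|\le2z^{-1/2}$. Replacing $f(q+p)$ by $f(q)$ therefore changes the sum by at most $Cz^{-1}\min\{1,|p|z^{-1/2}\}$. Averaging over $q\mapsto q^\perp$ shows that the resulting sum is independent of $\nu$ and equals
\[
\pi_\lambda(0)=\sum_qg(q),\qquad g(x)=\frac{z-|x|^2}{(z+|x|^2)^3}.
\]
Now $\int_{\R^2}g=0$, because $(z-t)(z+t)^{-3}$ is the derivative in $t$ of $t(z+t)^{-2}$. Also $|\nabla g(x)|\lesssim(z+|x|^2)^{-5/2}$. Comparing $g(q)$ with the average of $g$ over the lattice cell of $q$ gives $|\pi_\lambda(0)|\lesssim\sum_qr_q^{5/2}\lesssim z^{-3/2}$.
\end{proof}

\subsection{Convergence and lower bound}

\begin{theorem}\label{thm:Q}
The family $(Q_\sigma)$ is regular, and $Q_\sigma\ge-C(\log S)^3$ for $\sigma\in\Sigma_S$.
\end{theorem}

\begin{proof}
\emph{Expansion.} Insert $K(1+K)^{-1}=K-K^2+K^3(1+K)^{-1}$ into \eqref{eq:factor}. Each term is trace class, since $\|R^{1/2}\|_3$ and $\|K\|_3$ are finite. The term $\Tr(RK_1)=\sum_q2r_q^2\,q\cdot\hat A(0)$ vanishes by parity. For $\bA=\bA_\chi$ we have $\Tr(RK_0)-\Tr(RK_1^2)=(m_\chi-1)\Tr R^2+\fq_\chi$. Hence
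\begin{equation}\label{eq:Qsplit}
Q_\sigma=\int_0^N(\fq_\chi-\E\fq_\chi)\dd\lambda+\int_0^N\Rem(\bA_\chi,\lambda)\dd\lambda,
\end{equation}
where
\[
\Rem=\Tr\big(RK^3(1+K)^{-1}\big)-\Tr(RK_0K)-\Tr(RK_1K_0).
\]

\emph{The remainder.} Use $\|R\|_\infty\le z^{-1}$ in the first trace and $\|R\|_3\lesssim z^{-2/3}$ in the other two. Theorem~\ref{thm:schatten} and \eqref{eq:calculus} give $\Rem=\cO(z^{-3/2+3\varepsilon})$, and so $\Rem=\cO(z^{-5/4})$. By Lemma~\ref{lem:wick}, the family $z^{5/4}\Rem(\bA_\chi,\lambda)$ is regular, uniformly in $\lambda$. Minkowski's inequality and \eqref{eq:tail} show that the second integral in \eqref{eq:Qsplit} is regular.

\emph{The quadratic term.} By Lemma~\ref{lem:pi}, the first integral equals
\[
b_\sigma(0)\big(|\vartheta|^2-\E|\vartheta|^2\big)+\sum_{p\ne0}b_\sigma(p)\big(|\hat\xi(p)|^2-1\big).
\]
Here $b_\sigma(0)=\int_0^N\pi_\lambda(0)\dd\lambda$, and $b_\sigma(p)=\chi(p)^2|p|^{-2}\int_0^N\pi_\lambda(p)\dd\lambda$ for $p\neq0$. We have $|\pi_\lambda(p)|\lesssim\av p^{1/2}z^{-5/4}$ and $|\chi(p)^2-\chi'(p)^2|\le2(\rho|p|)^{1/4}$. With \eqref{eq:tail}, these give
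\[
|b_\sigma(p)|\lesssim\av p^{-3/2},\qquad|b_\sigma(p)-b_{\sigma'}(p)|\lesssim\rho^{1/4}\av p^{-5/4}.
\]
Both bounds are square summable. The variables $|\hat\xi(p)|^2-1$ lie in the second chaos, and are independent apart from the identification of $p$ with $-p$. Hypercontractivity now shows that the first integral is regular.

\emph{The lower bound.} Let $A=A_\chi$. The function $\lambda\mapsto\Tr(R-R_A)$ has derivative $\Tr R_A^2-\Tr R^2$, which is nonpositive by \eqref{eq:dia}. It tends to $0$ at infinity, by Corollary~\ref{cor:res} applied to the pair $(A,|A|^2)$, for which $m=1$ and $G=R_A$. It is therefore nonnegative, and Lemma~\ref{lem:dia} gives
\[
\Tr(R-G_\chi)\ge-\sfc_\chi(1+\sfc_\chi)\Tr R^2 .
\]
Lemma~\ref{lem:pi} gives $|\E\fq_\chi|\lesssim(1+\sfc_\chi)z^{-1}$. By \eqref{eq:logs}, the integrand in \eqref{eq:Q} is thus at least $-C(\log S)^2z^{-1}$. It remains to integrate over $[0,N]\subset[0,S]$.
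\end{proof}

\section{The Higgs field}

We next verify the same two hypotheses for the potential, and record a tail bound for $\phi_\sigma$.

\subsection{Free field decomposition}

\begin{theorem}\label{thm:higgs}
The family $(\phi_\sigma)$ is regular in $C^{-\kappa}$ for every $\kappa>0$. For every real polynomial $P$ on $\R^2$ of degree at most $2n$, the family $\int_{\T^2}\wick P_N(\phi_\sigma)$ is regular. In particular, $\sV_\sigma(\phi_\sigma)$ is regular.
\end{theorem}

\begin{proof}
Write $\phi_\sigma=Y_\sigma+Z_\sigma$ with $Z_\sigma=\int_0^N(G_\chi-R)\dd X_\lambda$, and let $s=1-4\varepsilon$. If $N\le N'$, then
\[
Z_\sigma-Z_{\sigma'}=\int_0^N(G_\chi-G_{\chi'})\dd X_\lambda-\int_N^{N'}(G_{\chi'}-R)\dd X_\lambda .
\]
Put $M=1+\|\bA_\chi\|+\|\bA_{\chi'}\|$. It\^o's isometry, Corollary~\ref{cor:res} and \eqref{eq:tail} give, for some $k$,
\[
\E\big[\|Z_\sigma\|_{H^s}^2\,\big|\,\vartheta,\xi\big]\lesssim M^k,\qquad
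\E\big[\|Z_\sigma-Z_{\sigma'}\|_{H^s}^2\,\big|\,\vartheta,\xi\big]\lesssim M^k\big(\|\bA_\chi-\bA_{\chi'}\|^2+\rho^{2\varepsilon}\big).
\]
Given $(\vartheta,\xi)$, both variables are centred Gaussian. Their conditional $L^r$ norms are therefore at most $\sqrt r$ times their conditional $L^2$ norms. Since $\bA_\chi$ is regular, $Z_\sigma$ is regular in $H^s$. Now $H^s\subset C^{-4\varepsilon}$ and $\varepsilon$ may be taken arbitrarily small, so Lemma~\ref{lem:wick} gives the first claim.

Applying $\exp(-\frac14\sfp_N\Delta_y)$ to Taylor's formula gives
\begin{equation}\label{eq:taylor}
\wick P_N(y+v)=\sum_\alpha\frac1{\alpha!}\,\wick{y^\alpha}_N\,\partial^\alpha P(v).
\end{equation}
The two components of $Y_\sigma(x)$ are independent with variance $\sfp_N/2$, so $\wick{y^\alpha}_N$ at $y=Y_\sigma(x)$ is the Wick product. Thus
\[
\int_{\T^2}\wick P_N(\phi_\sigma)=\sum_\alpha\frac1{\alpha!}\int_{\T^2}\wick{Y_\sigma^\alpha}\,\partial^\alpha P(Z_\sigma).
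\]
The first factor in each integral is regular in $C^{-1/4}\subset H^{-1/2}$, by Lemma~\ref{lem:wick}. Since $s\ge1-\frac1{4n}$, \eqref{eq:conv} shows that multiplication of at most $2n$ factors is bounded from $H^s$ to $H^{1/2}$. So the second factor is regular in $H^{1/2}$, and the pairing is regular. The last claim follows from \eqref{eq:V}, because $m_\chi$ is regular by Theorem~\ref{thm:schatten}.
\end{proof}

\subsection{Bounds}

\begin{lemma}\label{lem:Vlower}
For $\sigma\in\Sigma_S$ and $\phi\in L^{2n}$, we have $\sV_\sigma(\phi)\ge\frac12c_n\|\phi\|_{L^{2n}}^{2n}-C(\log S)^n$.
\end{lemma}

\begin{proof}
By \eqref{eq:wick} and \eqref{eq:logs}, the integrand of $\sV_\sigma$ is $c_n|\phi|^{2n}+\sum_{l<n}a_l|\phi|^{2l}$ with $|a_l|\lesssim(\log S)^{n-l}$. The mass term has this form because $n\ge2$. Apply Young's inequality to each term of the sum.
\end{proof}

The next lemma is needed only for the term $\|\phi\|^\gamma_{C^{-\kappa}}$ in \eqref{eq:growth}.

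\begin{lemma}\label{lem:tails}
For $\kappa\in(0,1]$, $a\in(0,2)$ and $q>0$, we have $\sup_\sigma\E\exp(q\|\phi_\sigma\|_{C^{-\kappa}}^a)<\infty$.
\end{lemma}

\begin{proof}
Given $(\vartheta,\xi)$, the variable $\phi_{\sigma\wedge S}(x)$ is centred Gaussian. Its variance is $\lesssim(\log S)^3$, by Lemma~\ref{lem:dia} and \eqref{eq:logs}. For $r\ge2/\kappa$, the embeddings $L^r\subset L^{2/\kappa}\subset C^{-\kappa}$ and Theorem~\ref{thm:higgs} give
\[
\|\phi_\sigma\|_{L^r(\bP;C^{-\kappa})}\lesssim\sqrt r\,(\log S)^{3/2}+r^kS^{-\delta}.
\]
With $S=3r^{k/\delta}$ this is $\lesssim\sqrt r(\log r)^{3/2}$. Now expand the exponential in a power series.
\end{proof}

\section{Construction of the measure}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Uniform integrability.} We have $\|\phi\|_*\lesssim\|\phi\|_{L^{2n}}$ and $\|\phi\|_*\lesssim\|\phi\|_{C^{-\kappa/2}}$. By Lemma~\ref{lem:wick}, $\|A_\chi\|_{L^r(\bP;C^{-\kappa/2})}\lesssim\sqrt r$. We can therefore fix $\eta>0$ so small that
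\begin{equation}\label{eq:eta}
2\eta\|\phi\|_*^{2n}\le\tfrac12c_n\|\phi\|_{L^{2n}}^{2n}\quad\text{for all }\phi,\qquad\sup_\chi\E\exp\big(6\eta\|A_\chi\|^2_{C^{-\kappa/2}}\big)<\infty .
\end{equation}
The family $F_\sigma=U_\sigma-2\eta\|\phi_\sigma\|_*^{2n}$ is regular, by Theorems~\ref{thm:Q} and~\ref{thm:higgs}. On $\Sigma_S$ it is at least $-C(\log S)^{n+1}$, by Theorem~\ref{thm:Q}, Lemma~\ref{lem:Vlower} and \eqref{eq:eta}. Nelson's lemma gives
\begin{equation}\label{eq:stability}
\sup_\sigma\E e^{-qU_\sigma}\le\sup_\sigma\E e^{-qF_\sigma}<\infty\qquad\text{for all }q>0 .
\end{equation}

Let $h$ satisfy \eqref{eq:growth}. For $\kappa'\in(0,\kappa)$, define $\theta\in(0,1]$ by $\kappa=(1-\theta)\kappa'+\theta/n$. Then $\|\phi\|_{C^{-\kappa}}\le\|\phi\|_{C^{-\kappa'}}^{1-\theta}\|\phi\|_*^\theta$. As $\kappa'\downarrow0$ and $a\uparrow2$,
\[
\frac{1-\theta}a+\frac\theta{2n}\longrightarrow\frac{1-n\kappa}2+\frac\kappa2=\frac1{\gamma_\kappa}<\frac1\gamma .
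\]
Fix $\kappa'$ and $a<2$ for which the left side is less than $1/\gamma$. Young's inequality gives $C\|\phi\|^\gamma_{C^{-\kappa}}\le C'+\|\phi\|_{C^{-\kappa'}}^a+\eta\|\phi\|_*^{2n}$. Consequently
\[
I_\sigma:=e^{-U_\sigma-h(A_\chi,\phi_\sigma)}\le C_h\,e^{-F_\sigma}\exp\big(\eta\|A_\chi\|^2_{C^{-\kappa/2}}\big)\exp\big(\|\phi_\sigma\|^a_{C^{-\kappa'}}\big).
\]
The three factors are bounded in $L^6(\bP)$ by \eqref{eq:stability}, \eqref{eq:eta} and Lemma~\ref{lem:tails}. Hence $(I_\sigma)$ is bounded in $L^2(\bP)$.

\emph{Removing the cutoffs.} Let $\bar\Sigma$ be defined like $\Sigma$, but allowing $N=\infty$ and infinitely supported $\chi$, with the same formula for $\rho$. Truncation shows that $\Sigma$ is dense in $\bar\Sigma$. By \eqref{eq:regular}, the map $\sigma\mapsto(U_\sigma,A_\chi,\phi_\sigma)$ extends to a H\"older continuous map from $\bar\Sigma$ to $L^2(\bP;\R\times\mathcal E_\kappa)$.

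Since $h$ is continuous, $\sigma\mapsto I_\sigma$ is continuous in probability on $\bar\Sigma$. Its $L^2$ bound extends to $\bar\Sigma$ by Fatou's lemma, as does \eqref{eq:stability}. So $\sigma\mapsto I_\sigma$ is continuous in $L^1(\bP)$, and $\cZ_\sigma(h)=\E I_\sigma$ is a finite, positive, continuous function on $\bar\Sigma$.

Pointwise convergence of $\chi_T$ implies $\sup_p|\chi_T(p)-1|/|p|\to0$. The joint limit and both iterated limits of $\cZ_{N,T}(h)$ therefore exist, and all equal the value at $\sigma=(\infty,1)$. Write $(U,A,\phi)$ for the random variables at this point, and define $\mu^\YMH$ as the law of $(A,\phi)$ under $e^{-U}\bP/\E e^{-U}$. This proves (i).

For (ii), it suffices to test against bounded continuous $F\ge1$, and we apply (i) to $h=-\log F$.

For (iii), note that $A$ has law $\mu^{\mathrm A}$ under $\bP$. The gauge marginal thus has density $\E[e^{-U}\mid A]/\E e^{-U}$. This is positive almost surely. It lies in every $L^q$ by Jensen's inequality and \eqref{eq:stability}.
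\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Use $|e^{-x}-e^{-y}|\le|x-y|(e^{-x}+e^{-y})$, Cauchy--Schwarz, \eqref{eq:regular} and \eqref{eq:stability}. These show that $\sigma\mapsto\E[F(A_\chi,\phi_\sigma)e^{-U_\sigma}]$ is H\"older continuous on $\bar\Sigma$. The normalisation satisfies $\E e^{-U_\sigma}\ge e^{-\E U_\sigma}\gtrsim1$. Finally, the distance from $(N,\chi_T)$ to $(\infty,1)$ is at most $1/N+1/T$.
\end{proof}

\section{Sharpness of the growth condition}\label{sec:sharp}

Both parts of Proposition~\ref{prop:sharp} come from shifting the Higgs field by a tall narrow bump.

\begin{lemma}\label{lem:shift}
There is $C_0$ such that, for all cutoffs $\sigma$, all smooth $f$, and all continuous convex $F\colon C^{-\kappa}\to[0,\infty)$ of the Higgs field,
\[
\log\cZ_\sigma(-F)\ge F(f)-C_0\big(1+\|f\|_{H^1}^2+\|f\|_{L^{2n}}^{2n}\big)-\frac1{2N}\E\|\sfH_\chi f\|_{L^2}^2 .
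\]
\end{lemma}

\begin{proof}
View $L^2(\T^2;\bC)$ as a real Hilbert space. Given $(\vartheta,\xi)$, the field $\phi_\sigma$ is centred Gaussian with covariance $\int_0^NG_\chi^2\dd\lambda=(\sfH_\chi+\sfH_\chi^2/N)^{-1}$. The Cameron--Martin formula and Jensen's inequality give
\[
\log\cZ_\sigma(-F)\ge\E\Big[F(\phi_\sigma+f)-Q_\sigma-\sV_\sigma(\phi_\sigma+f)-\tfrac12\av{f,(\sfH_\chi+\sfH_\chi^2/N)f}\Big].
\]
By symmetry and convexity, $\E F(\phi_\sigma+f)\ge F(f)$. Theorem~\ref{thm:Q} gives $|\E Q_\sigma|\lesssim1$. Lemma~\ref{lem:form} and the regularity of $\bA_\chi$ and $m_\chi$ give $\E\av{f,\sfH_\chi f}\lesssim\|f\|_{H^1}^2$.

By \eqref{eq:taylor}, $\E\sV_\sigma(\phi_\sigma+f)$ is a fixed linear combination of terms
\[
\int_{\T^2}\E\big[m_\chi^l\,\wick{\phi_\sigma(x)^\alpha}_N\big]f(x)^\beta\dd x,\qquad l\in\{0,1\},\quad|\alpha|+|\beta|\le2n .
\]
The expectation does not depend on $x$, by translation invariance of the noises. It therefore equals its spatial average, which is bounded uniformly in $\sigma$ by Theorem~\ref{thm:higgs}. Hence $\E\sV_\sigma(\phi_\sigma+f)\lesssim1+\|f\|_{L^{2n}}^{2n}$.
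\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $f_j(x)=2^{-2j}\sum_p\varphi_j(p)e^{ip\cdot x}$. For large $j$,
\[
\Delta_jf_j(0)\gtrsim1,\qquad\|f_j\|_{H^1}\lesssim1,\qquad\|f_j\|_{L^{2n}}^{2n}\le\|f_j\|_{L^\infty}^{2n-2}\|f_j\|_{L^2}^2\lesssim2^{-2j}.
\]

(i) Let $F(\phi)=\eta|2^{-j\kappa}\Delta_j\phi(0)|^{2n}$ and $h=-F$. This function is continuous on distributions and obeys the stated bound. Lemma~\ref{lem:shift} with $f=tf_j$ gives
\[
\log\cZ_\sigma(h)\ge\big(c\,\eta\,2^{-2n\kappa j}-C2^{-2j}\big)t^{2n}-C_{\sigma,j}(1+t^2),
\]
where $c,C>0$ do not depend on $\sigma$ or $j$. Since $n\kappa<1$, the bracket is positive for large $j$. Fix such a $j$ and let $t\to\infty$.

(ii) Write $\|\cdot\|$ for the $C^{-\kappa}$ norm. Given a smooth $f$, put $b=\eta\gamma\|f\|^{\gamma-1}$. By convexity, $\eta\|\phi\|^\gamma\ge\eta\|f\|^\gamma+b(\|\phi\|-\|f\|)$. Apply Lemma~\ref{lem:shift} to $F=b\|\cdot\|$. Theorem~\ref{thm:main} covers $h=-F$, so we may let $N\to\infty$ and then $T\to\infty$. This gives
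\[
\log\int e^{\eta\|\phi\|^\gamma}\dd\mu^\YMH\ge\eta\|f\|^\gamma-C\big(1+\|f\|_{H^1}^2+\|f\|_{L^{2n}}^{2n}\big),
\]
with $C$ independent of $f$. Take $f=tf_j$ with $t=2^{j/(n-1)}$. The bracket is $\lesssim t^2$, while $\|f\|\gtrsim t2^{-j\kappa}=t^{2/\gamma_\kappa}$. As $\gamma>\gamma_\kappa$, the right side tends to infinity with $j$.
\end{proof}

\appendix
\section{Symbolic index}

\begin{center}\small
\begin{tabular}{lll}
\hline
Symbols & Meaning & Section\\
\hline
$\sigma=(N,\chi)$ & Higgs and gauge cutoffs & \ref{sec:def}\\
$\Sigma_S$, $\sigma\wedge S$, $\rho$ & Cutoffs below $S$, truncation, distance & 2.1\\
$\bA_\chi=(A_\chi,w_\chi)$ & Gauge field and its renormalised square & \ref{sec:def}, 2.2\\
$\sfc_\chi$, $\sfp_N$, $m_\chi$ & Wick constants and random mass & \ref{sec:def}\\
$z$, $R$, $G_\chi$ & $1+\lambda$, flat and renormalised resolvents & \ref{sec:def}\\
$K_1$, $K_0$, $\cO_q$ & Relative perturbations, Schatten bounds & \ref{sec:resolvent}\\
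$\phi_\sigma=Y_\sigma+Z_\sigma$ & Higgs field, flat part and remainder & 5.1\\
$Q_\sigma$, $\sV_\sigma$, $U_\sigma$ & Determinant term, potential, total interaction & \ref{sec:def}\\
\hline
\end{tabular}
\end{center}

\end{document}
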